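\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{\bfseries\Large Single Barbells, Linking Invariants\\ and the Hatcher--Wagoner Obstructions}
\author{Claude}
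\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tan proved that in dimension $n\geq 6$ a pseudo-isotopy with vanishing first Hatcher--Wagoner invariant $\Sigma$ is a composition of barbell pseudo-isotopies of types $(2,n-2)$ and $(3,n-3)$. We identify the second invariant of a half-unknotted $(i,n-i)$-barbell with a framed bordism linking invariant, and we determine the values of this invariant for all $2\leq i\leq n-2$ and $n\geq5$. It follows that a single barbell suffices, of any prescribed type with $3\leq i\leq n-3$, and with both spheres unknotted. The range of $i$, the bound $n\geq 6$ and the hypothesis $\Sigma=0$ are all necessary, even if products of knotted barbells are allowed. On the other hand, immersed barbells realize every value of the second invariant in dimension $5$. For $n\geq6$, every diffeomorphism pseudo-isotopic to the identity becomes a product of barbell diffeomorphisms after connected sum with copies of $S^2\times S^{n-2}$.
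\end{abstract}

\section{Introduction}

Let $M$ be a smooth, compact, connected, oriented manifold of dimension $n\geq 5$, and put $\pi=\pi_1M$. Let $\cP(M)$ be the group of diffeomorphisms of $M\times I$ that fix $M\times 0\cup\partial M\times I$. A pseudo-isotopy $f\in\cP(M)$ \emph{results in} the diffeomorphism $f|_{M\times1}$, and such diffeomorphisms form a subgroup $\Diff_{PI}(M,\partial)$ of $\Diff(M,\partial)$. The theory of Hatcher and Wagoner \cite{HW}, as corrected by Igusa \cite{Ig84}, provides homomorphisms
\[
\Sigma:\pi_0\cP(M)\to\Wh_2(\pi),\qquad
\Theta:\ker\Sigma\to W(M):=\Wh_1(\pi;\Z_2\times\pi_2M)/\chi(K_3\Z[\pi]).
\]
The group $W(M)$ is a quotient of the framed bordism group
\[
\Lambda(M):=\Omega_1^{fr}(\Omega M)=(\Z_2\times\pi_2M)[\pi],
\]
whose elements we write as sums of terms $(s,\sigma)\cdot[\alpha]$.

An implanted $(i,n-i)$-barbell $\beta=(R,S,\gamma)$ in $M$ consists of a framed $i$-sphere $R$, a disjoint framed $(n-i)$-sphere $S$, and an arc $\gamma$ between them, called the bar. We always take $2\leq i\leq n-2$. Budney and Gabai \cite{BG} associate to $\beta$ a diffeomorphism $F_\beta$ supported near $\beta$. The barbell is \emph{half-unknotted} if $S$ is the boundary of a given embedded ball $B$ and is framed by it. In that case $F_\beta$ is pseudo-isotopic to the identity. Budney and Gabai also pointed to Hopf-linked barbells in $S^1\times D^{n-1}$, for $i,n-i\geq3$, as the connection with the work of Hatcher and Wagoner.

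Building on work of Gay \cite{Gay}, Tan \cite{Tan} constructed two pseudo-isotopies $g_\beta$ and $f_\beta$ resulting in a half-unknotted $F_\beta$. Their Cerf diagrams are single eyes, of indices $(i-1,i)$ and $(n-i,n-i+1)$. She computed $\Theta$ for $i=2$ and for one family of barbells with $i=3$. She concluded that for $n\geq6$ every element of $\ker\Sigma$ is a composition of pseudo-isotopies of these two kinds, and she left the realization of $(1,0)\cdot[\alpha]$ in dimension $5$ open. The strongest statement one could hope for is a positive answer to the following.

\begin{question}
Is every element of $\pi_0\Diff_{PI}(M,\partial)$ a barbell diffeomorphism, or at least a product of barbell diffeomorphisms?
\end{question}

Our tool is a linking invariant $\ell(\beta)\in\Lambda(M)$ of half-unknotted barbells. It is the bordism class of the $1$-manifold $R\cap B$, in the sense of Hatcher and Quinn \cite{HQ}. If $R$ is transverse to $B$ and the interior of the bar misses $B$, then
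\begin{equation}\label{eq:ell}
\ell(\beta)=\sum_{c}(s_c,\sigma_c)\cdot[\alpha_c],
\end{equation}
summed over the circles $c$ of $R\cap B$. The loop $\alpha_c$ runs through $\gamma\cup R$ to $c$ and returns through $B$. The sphere $\sigma_c$ is the union of disks bounded by $c$ in $R\setminus\gamma$ and in $B$, based through $\gamma\cup R$. The element $s_c\in\Omega_1^{fr}=\Z_2$ is the class of $c\subset R$, framed by the normal framing of $B$. For $i=2$, the sum \eqref{eq:ell} is the one that Tan obtains for $\Theta(f_\beta)$. It governs all the other types as well.

\begin{theorem}\label{thm:formula}
For every half-unknotted $(i,n-i)$-barbell $\beta$ with $3\leq i\leq n-2$,
\[
\Sigma(g_\beta)=0,\qquad \Theta(g_\beta)=\pm\,\ell(\beta)\in W(M),
\]
where the sign depends only on $i$ and $n$.
\end{theorem}

Let $\Lambda_i(M)\subset\Lambda(M)$ be the subgroup generated by the invariants of half-unknotted $(i,n-i)$-barbells. Define a homomorphism
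\[
\mu:\Lambda(M)\to\Z_2[\pi],\qquad (s,\sigma)\cdot[\alpha]\mapsto (s+w_2^M(\sigma))\,\alpha .
\]
Let $\mathfrak I_M\subset\Z_2[\pi]$ be the span of the mod $2$ equivariant intersection numbers $\lambda(R,\sigma)$, where $R$ is a based, framed, embedded $(n-2)$-sphere and $\sigma\in\pi_2M$.

\begin{theorem}\label{thm:values}
Let $n\geq5$.
\begin{enumerate}
\item $\Lambda_2(M)=(0\times\pi_2M)[\pi]$.
\item If $3\leq i\leq n-3$, then every element of $\Lambda(M)$ is the invariant of one $(i,n-i)$-barbell with both spheres unknotted.
\item $\Lambda_{n-2}(M)=\mu^{-1}(\mathfrak I_M)$.
\end{enumerate}
\end{theorem}

These two theorems give our main result, the \emph{single barbell theorem}.

\begin{theorem}\label{thm:single}
Let $n\geq6$ and fix $i$ with $3\leq i\leq n-3$.
\begin{enumerate}
\item Every $f\in\cP(M)$ with $\Sigma(f)=0$ is isotopic to $g_\beta$ for a single $(i,n-i)$-barbell $\beta$ with both spheres unknotted.
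\item For $F\in\pi_0\Diff(M,\partial)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ results from a pseudo-isotopy in $\ker\Sigma$;
\item $F$ is a product of half-unknotted barbell diffeomorphisms of any types;
\item $F=F_\beta$ for a single $(i,n-i)$-barbell with both spheres unknotted.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}
If $n\geq6$, $3\leq i\leq n-3$ and $\Wh_2(\pi)=0$, then every element of $\pi_0\Diff_{PI}(M,\partial)$ is an $(i,n-i)$-barbell diffeomorphism.
\end{corollary}

\begin{remark}
By \cite[Section 4]{Tan}, $\Theta(g_\beta)=-\Theta(\bar f_\beta)$, where $f\mapsto\bar f$ turns a pseudo-isotopy upside down. This operation permutes $\ker\Sigma$, so Theorem \ref{thm:single}(1) also holds with $f_\beta$ in place of $g_\beta$.
\end{remark}

The next two theorems show that the conditions on $n$, $i$ and $\Sigma$ in Theorem \ref{thm:single} cannot be removed, and they describe what remains true without them. Their negative parts apply to all implanted barbells, however knotted the spheres are.

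\begin{theorem}\label{thm:five}
\leavevmode
\begin{enumerate}
\item The barbell diffeomorphisms of $S^1\times D^4$ generate a subgroup of infinite index in $\pi_0\Diff_{PI}(S^1\times D^4,\partial)$, although $\Wh_2(\Z)=0$.
\item For $n\geq6$, all $(2,n-2)$- and $(n-2,2)$-barbell diffeomorphisms of $S^1\times D^{n-1}$ are trivial in the infinite group $\pi_0\Diff_{PI}(S^1\times D^{n-1},\partial)$.
\item For every $5$-manifold $M$, each element of $W(M)$ is $\Theta(g_\beta)$ for a single half-unknotted \emph{immersed} $(3,2)$-barbell $\beta$.
\end{enumerate}
\end{theorem}

For part (3) we construct the immersion $S^3\looparrowright S^2\times\R^3$ that is asked for in the final remark of \cite{Tan}. For the last theorem put $M_m=M\,\#\,m(S^2\times S^{n-2})$.

\begin{theorem}\label{thm:sigma}
\leavevmode
\begin{enumerate}
\item For every $n\geq5$ there are a closed $n$-manifold $M$ and an element of $\pi_0\Diff_{PI}(M)$ that is not a product of barbell diffeomorphisms.
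\item Let $n\geq6$ and $x\in\Wh_2(\pi)$. For all large $m$, every diffeomorphism of $M_m$ resulting from a pseudo-isotopy with $\Sigma=x$ is isotopic to a product of barbell diffeomorphisms. If $\pi$ is finite, then $m\geq3$ suffices for all $x$.
\item Let $n\geq6$. Every $F\in\Diff_{PI}(M,\partial)$ can be isotoped to fix a ball in such a way that, for large $m$, its extension by the identity to $M_m$ is isotopic to a product of barbell diffeomorphisms.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $m$ can be bounded independently of $\pi$ and $x$. We prove nothing in dimension $4$; for realization results there, see \cite{Ig21,Singh,Tan}.
\end{remark}

Section \ref{sec:cerf} collects the facts from Cerf theory that we use and describes $F_\beta$ and $g_\beta$. Section \ref{sec:formula} proves Theorem \ref{thm:formula}. Section \ref{sec:clasps} builds barbells from clasps along $2$-spheres and proves Theorem \ref{thm:single}. Section \ref{sec:codim2} treats the type $(n-2,2)$, Section \ref{sec:immersed} treats immersed barbells, and Section \ref{sec:sigma} proves Theorem \ref{thm:sigma}.

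\section{Cerf theory and barbell pseudo-isotopies}\label{sec:cerf}

A class $f\in\pi_0\cP(M)$ is represented by a path of functions on $M\times I$, with gradient-like vector fields, from the projection $p$ to $p\circ f$. We use the following results of \cite{HW,Ig84}. Accounts are given in \cite{Hat}, \cite[Section 1]{Ig21} and \cite{Singh}.

\begin{theorem}[Hatcher--Wagoner, Igusa]\label{thm:HW}
Let $n\geq5$.
\begin{enumerate}
\item The homomorphisms $\Sigma$ and $\Theta$ are surjective, and $\Theta$ is injective if $n\geq6$. Both are natural for codimension $0$ embeddings, which need not preserve orientation. Both are unchanged by the suspension $\cP(M)\to\cP(M\times I)$.
\item Suppose that the path begins with the births of independent $(2,3)$-handle pairs and ends with their independent deaths, and that the only handle slides in between are among the $2$-handles. Each slide changes the basis given by the $2$-handles by an elementary matrix. If the product of these matrices is $1$, then $\pm\Sigma(f)$ is the image of the corresponding Steinberg word under the surjection $K_2\Z[\pi]\to\Wh_2(\pi)$.
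\item If the Cerf diagram is a single eye of indices $(k,k+1)$, then $\Sigma(f)=0$. Suppose also that $2\leq k\leq n-2$. Let $J\subset S^k\times I$ be the set of $(q,t)$ such that the point $q$ of the attaching sphere lies on the belt sphere at time $t$. Frame $J$ by the normal framing of the belt sphere. Map $J$ to $\Omega M$ by the loops that go from the birth point to $(q,t)$ through the cores of the upper handle and return through the cocores of the lower handle. Then $\Theta(f)$ is the class of the closed components of $J$, up to a sign depending only on $k$ and $n$.
\item For $f\in\ker\Sigma$ one has $\Theta(\bar f)=(-1)^n\overline{\Theta(f)}$ modulo the image of $\chi$ and its conjugate. If $\pi_2M=0$, the conjugation is $[\alpha]\mapsto[\alpha^{-1}]$.
\end{enumerate}
\end{theorem}

In (3) we follow the convention of \cite{Ig21}. In \cite{Tan} the normal framing of the attaching sphere is used instead, which changes the $\Z_2$ component by $w_2^M(\sigma)$.

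\begin{theorem}[Hudson \cite{Hud}]\label{thm:Hudson}
Let $K$ be a closed submanifold of codimension at least $3$ in the interior of $M$. Then every pseudo-isotopy of $M$ is isotopic to one that is the identity on $\nu K\times I$.
\end{theorem}

From now on $j=n-i$. We write the definition of \cite[Section 2]{BG} in coordinates. Let $D^n$ be a large ball centered at $(0,0,\frac12)$ in $\R^{i-1}\times\R^{j-1}\times\C$. It contains the disjoint disks $P=\{(x,0,1)\}$ and $Q=\{(0,y,0)\}$. Put
\[
U=D^n\setminus\nu Q\cong S^i\times D^j,\qquad
\cB=U\setminus\nu P\cong S^i\times D^j\,\natural\,S^j\times D^i .
\]
The core spheres of $\cB$ are the meridian $R$ of $Q$ and the meridian $S$ of $P$. Let $b:[0,\infty)\to[0,1]$ be equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and let $\zeta_t=e^{2\pi\sqrt{-1}\,t}-1$. The disks
\[
P_t=\{(x,0,1+b(|x|)\zeta_t)\},\qquad t\in I,
\]
framed by $\R^{j-1}\times\C$, form a loop in $U$ that we call the \emph{swing around $R$}. The swing crosses the cocore $\{x=0,\ z<0\}$ of $U$ exactly once, transversely, so it sweeps out a generator $[R]$ of $\pi_iU$. The barbell diffeomorphism is the image of the loop $(P_t,Q)$ under the isotopy extension map
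\[
\pi_1\Emb_\partial(\nu P\sqcup\nu Q,D^n)\to\pi_0\Diff(\cB,\partial).
\]
An implanted barbell $\beta$ is an embedding of $\cB$ in $M$, and $F_\beta$ is the extension by the identity. Complex conjugation reverses the swing, so $F_\beta^{-1}$ is again a barbell diffeomorphism.

\begin{lemma}\label{lem:symmetry}
An $(i,j)$-barbell diffeomorphism is also a $(j,i)$-barbell diffeomorphism, with the roles of the two spheres exchanged.
\end{lemma}

\begin{proof}
The disks $\{(x,0,1+(1-s)b(|x|)\zeta_t)\}$ and $\{(0,y,-s\,b(|y|)\zeta_t)\}$ could meet only at $x=y=0$, where their last coordinates differ by $1+\zeta_t\neq0$. As $s$ runs over $I$, they give a homotopy from $(P_t,Q)$ to a loop in which only $Q$ moves. The map $(x,y,z)\mapsto(y,x,1-z)$ takes that loop to the swing of type $(j,i)$.
\end{proof}

Next we recall the description by parameterised surgery \cite{Gay,Kos,Tan}. Take as tubular neighborhood of $S$ a collar $D^{i-1}\times[0,1]\times S^j$ of $\partial\nu P$ in $\cB$. Let $N$ be the result of surgery on $S\subset M$, and let
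\[
A=\partial(D^{i-1}\times[0,1])\times0\ \subset\ \partial(D^{i-1}\times[0,1])\times D^{j+1}=\nu A
\]
be the dual framed $(i-1)$-sphere. The part of $\nu A$ over the face $D^{i-1}\times1$ fills $\nu P$ back in. Hence $N$ contains a copy of $U$ that meets $A$ in $P$, and the swing defines a loop $A_t$ of framed spheres in $N$. This loop is stationary near the center $a$ of the face $D^{i-1}\times0$. An ambient isotopy extending $A_t$ ends in a diffeomorphism of $N\setminus\nu A=M\setminus\nu S$, and this diffeomorphism is $F_\beta$.

Let $*\in\partial\nu A=\partial\nu S$ be the foot of the bar. Any loop based at $A$ and stationary near $a$ agrees with the constant loop on the boundary of the ball $(S^{i-1}\setminus\nu a)\times I$. We call the difference class in $\pi_i(N,*)$ the \emph{trace} of the loop. The trace of $A_t$ is $[R]$, based along $\gamma$.

\begin{lemma}\label{lem:circles}
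Let $i=2$ and $n\geq5$. Two loops of framed circles in $N$, based at $A$ and stationary near $a$, are homotopic if they have the same trace. In particular, a barbell diffeomorphism with a given framed $(n-2)$-sphere depends only on the homotopy class of its $2$-sphere in the complement of the $(n-2)$-sphere, based along the bar.
\end{lemma}

\begin{proof}
The loops are homotopic through loops of maps that are stationary near $a$. A generic two-parameter family of circles consists of embeddings, because $2+1+1<n$. Two framings of one loop that agree near $a$ and at the base point differ by an element of $\pi_2SO(n-1)=0$. The last statement follows for type $(2,n-2)$, and then for type $(n-2,2)$ by Lemma \ref{lem:symmetry}.
\end{proof}

Now let $\beta$ be half-unknotted. Thus $S=\partial B$, and the framing of $S$ consists of a normal framing of $B$ together with the inward normal of $B$, which points towards $a$. Push the interior of $B\times1$ into $M\times I$ to obtain a disk $B'$. Then $X=M\times I\setminus\nu B'$ is a collar of $M$ with a trivial $(i-1)$-handle attached. Its upper boundary is $N$, and its belt sphere is $\widehat B=B\cup(a\times D^{j+1})$. The rest of $M\times I$ is an $i$-handle $\nu B'$ attached along $A$.

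\begin{definition}\label{def:g}
Let $A_t$ be any loop of framed spheres in $N$ based at $A$. Extend it to an ambient isotopy, insert this isotopy in a collar of $N$ in $X$, and extend by the identity over the rest of $M\times I$. This gives a pseudo-isotopy $g(A_t)$. For the loop belonging to $\beta$ we call it $g_\beta$.
\end{definition}

The pseudo-isotopy $g_\beta$ results in $F_\beta$. Attaching the $i$-handle along $A_t$ at time $t$ gives a family with a single eye of indices $(i-1,i)$. Up to an inversion that depends only on conventions, this family represents $g(A_t)$; see \cite[Sections 2 and 3]{Tan}. In particular $\Sigma(g(A_t))=0$.

\section{Computing the second invariant by a linking invariant}\label{sec:formula}

Let $S=\partial B$ as above, and let $\nu B$ be an $n$-ball neighborhood of $B$ containing $\nu S$. Co-orient $B$ so that $A\cdot\widehat B=1$.

\begin{definition}
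Let $u:(D^i,\partial D^i)\to(M\setminus S,*)$ be transverse to $B$. Then $u^{-1}(B)$ is a closed $1$-manifold, normally framed in $D^i$. To $q\in u^{-1}(B)$ assign the loop that follows the image of the segment from a fixed point of $\partial D^i$ to $q$ and then returns to $*$ inside $\nu B$. This gives a class $\ell_B(u)\in\Omega_1^{fr}(\Omega M)$. By transversality we obtain a homomorphism
\[
\ell_B:\pi_i(M\setminus S,*)\to\Lambda(M).
\]
The \emph{linking invariant} of $\beta$ is $\ell(\beta)=\ell_B[R]$, with $R$ based along $\gamma$.
\end{definition}

The component of $\Omega M$ labeled by $\alpha$ contributes $\Omega_1^{fr}\oplus H_1=\Z_2\times\pi_2M$ to $\Lambda(M)$. Reading off these coordinates circle by circle gives \eqref{eq:ell}. Theorem \ref{thm:formula} is the case $u=R$ of the following statement.

\begin{proposition}\label{prop:trace}
Let $3\leq i\leq n-2$. Let $A_t$ be a loop of framed spheres in $N$ that is stationary near $a$, and whose trace is represented by a map $u$ into $M\setminus\nu S\subset N$. Then $\Theta(g(A_t))=\pm\ell_B(u)$.
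\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:HW}(3) with $k=i-1$. The set $J$ is the disjoint union of the arc $a\times I$ and a closed manifold $J_0$ in the interior of the ball $G=(S^{i-1}\setminus\nu a)\times I$. Here $J_0$ is the framed preimage of $\widehat B$ under the map $G\to N$, $(q,t)\mapsto A_t(q)$.

The cores of the upper handle form a ball, and so do the cocores of the lower handle. We may therefore choose the outgoing paths in $G$ and the returning paths in the fixed cocore. Both then lie in the part $X\times I$ of the family, where the map to $M$ is homotopic to the projection $X\subset M\times I\to M$. Consequently the class of $J_0$ in $\Lambda(M)$ is defined for any map $G\to N$ with the given boundary values. By transversality it depends only on the homotopy class of this map rel $\partial G$.

By the definition of the trace, our map is homotopic to the constant loop with a copy of $u$ inserted on a small ball $D^i\subset G$. The constant loop misses $\widehat B$ on $G$, so after this homotopy $J_0=u^{-1}(B)$, framed by the normal framing of $B$. The projection $X\to M$ is the identity on $M\setminus\nu S$, and it takes $\nu A$ and the cocore into $\nu B$. Hence the loops assigned to the points of $J_0$ are those in the definition of $\ell_B(u)$.
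\end{proof}

\section{Clasps along \texorpdfstring{$2$}{2}-spheres and the single barbell theorem}\label{sec:clasps}

One local model produces both components of $\Lambda(M)$. Let $K\subset M$ be an embedded $2$-sphere, and suppose that its normal bundle is split as
\[
\nu K=E^+\oplus E^-,\qquad \operatorname{rank}E^+=i-1,\qquad \operatorname{rank}E^-=j-1 .
\]
Cover $K$ by two slightly enlarged hemispheres $D^+$ and $D^-$. Let $B^\pm$ be the unit disk bundle of $E^\pm$ over $D^\pm$, with corners rounded. These are balls of dimensions $i+1$ and $j+1$. We call $(B^+,B^-)$ a \emph{clasp along $K$}. For a trivial sphere $K$ and $w_2(E^+)=1$, it is a variant of the Hopf fibration construction that goes back to Farrell; see \cite[Section 4]{Hat} and \cite{BG,Tan}.

\begin{lemma}\label{lem:clasp}
The spheres $\partial B^+$ and $\partial B^-$ are disjoint, and $\partial B^+$ meets $B^-$ transversely in the single circle $c=\partial D^+$. For $R=\partial B^+$ and $B=B^-$ we have $s_c=w_2(E^+)$ and $\sigma_c=\pm[K]$.
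\end{lemma}

\begin{proof}
The two balls meet in the annulus $D^+\cap D^-$ of the zero section, and $\partial B^\pm$ meets the zero section in $\partial D^\pm$. This gives the stated intersections. Along $c$, the tangent spaces of $\partial B^+$ and $B^-$ are $Tc\oplus E^+$ and $TK\oplus E^-$, so the intersection is transverse.

A disk in $\partial B^+$ bounded by $c$ is homotopic in $B^+$ to $D^+$. In $B^-$, the circle $c$ bounds $K\setminus\operatorname{int}D^+$. Thus $\sigma_c=\pm[K]$.

The normal bundle of $c$ in $\partial B^+$ is $E^+|_c$. The framing that extends over $D^+$ is null-bordant, with $D^+\subset B^+$ as null-bordism. The normal framing of $B^-$ is the framing of $E^+|_c$ that extends over $D^-$. The two differ by the clutching function of $E^+$, so $s_c=w_2(E^+)$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $x=\sum_{k=1}^r(s_k,\sigma_k)\cdot[\alpha_k]\in\Lambda(M)$. If $i=2$, assume that $s_k=0$ for all $k$. If $j=2$, assume that $s_k=w_2^M(\sigma_k)$ for all $k$. Then $x=\ell(\beta)$ for an $(i,j)$-barbell $\beta$ with both spheres unknotted.
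\end{proposition}

\begin{proof}
Since $n\geq5$, we can represent the classes $\sigma_k$ by disjoint embedded spheres $K_k$ with paths $\omega_k$ from the base point. Choose disjoint tubular neighborhoods $T_k$ of these spheres.

By the assumptions, there are bundles $E_k^+$ and $E_k^-$ over $S^2$ of ranks $i-1$ and $j-1$ with
\[
w_2(E_k^+)=s_k,\qquad w_2(E_k^-)=s_k+w_2^M(\sigma_k).
\]
Bundles of rank $n-2\geq3$ over $S^2$ are classified by $w_2$, so $\nu K_k\cong E_k^+\oplus E_k^-$. Let $(B_k^+,B_k^-)$ be the resulting clasp, placed in the interior of $T_k$. Near the base point choose two more disjoint small balls $B_0^+$ and $B_0^-$ of the same dimensions, and join their boundaries by a short bar $\gamma$.

Join $\partial B_0^+$ to $\partial B_k^+$ by an arc in the class $\omega_k$, and join $\partial B_0^-$ to $\partial B_k^-$ by an arc in the class $\alpha_k^{-1}\omega_k$. Removing the $T_k$ does not change $\pi_1M$. We may therefore take the arcs to be disjoint and to lie outside all the $T_k$, except for a final radial segment in a fiber of $E_k^\pm$. They then meet the balls only at their ends. Thickening the arcs to thin bands joins the $B_k^+$ into one embedded ball $B^+$ and the $B_k^-$ into one embedded ball $B$.

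Put $R=\partial B^+$ and $S=\partial B$, framed by these balls. The bands create no new intersections. By Lemma \ref{lem:clasp}, $R\cap B$ has one circle in each $T_k$, and this circle contributes $(s_k,\pm\sigma_k)\cdot[\alpha_k]$. The band leading to $B_k^+$ has codimension $j-1\geq1$, so it can be given a half twist. This reverses the orientation of the $k$th circle, and hence the $k$th sign. So we can make all the signs positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}(1) and (2)]
Proposition \ref{prop:sum} gives (2) and one inclusion in (1). For the other inclusion, note that a normally framed circle in $D^2$ is always null-bordant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\Sigma(f)=0$. By Theorems \ref{thm:formula} and \ref{thm:values}(2), there is an $(i,n-i)$-barbell $\beta$ with both spheres unknotted and $\Theta(g_\beta)=\Theta(f)$. Since $\Theta$ is injective, $f$ is isotopic to $g_\beta$. This proves (1) and the implication (a)$\Rightarrow$(c). The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) holds because every $g_\beta$ lies in $\ker\Sigma$.
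\end{proof}

\section{Barbells of type \texorpdfstring{$(n-2,2)$}{(n-2,2)} and the failure in dimension \texorpdfstring{$5$}{5}}\label{sec:codim2}

In this section $j=2$, so that $R\cap B$ is a classical link in the $3$-ball $B$. The normal framing of $R$ frames each component $c$ in $B$. Let $s_c'\in\Z_2$ be its framing number mod $2$, which is its framed bordism class. The next lemma is the computation behind the duality formula; compare \cite[Section 1]{Ig21}.

\begin{lemma}\label{lem:dual}
We have $s_c+s'_c=w_2^M(\sigma_c)$. Hence $\mu(\ell(\beta))=\sum_cs_c'\,\alpha_c$.
\end{lemma}

\begin{proof}
The framings of $\nu B$ and $\nu R$ trivialize $TM|_c=Tc\oplus\nu(c,R)\oplus\nu(c,B)$. The obstruction in $\pi_1SO(n)$ to extending this trivialization over a disk in $R$ is $s_c+1$. Indeed, the framing of $\nu(c,B)=\nu R|_c$ extends, and the tangent vector together with a null-bordant normal framing makes one full turn. In the same way, the obstruction over a disk in $B$ is $s_c'+1$. The difference of the two obstructions is $w_2^M(\sigma_c)$.
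\end{proof}

We also need a map that lifts the Hopf map $\eta$. Write $z_k=x_k+\sqrt{-1}\,y_k$ and define
\begin{equation}\label{eq:phi}
\varphi:S^3\to S^2\times\R^3,\qquad \varphi(z_1,z_2)=([z_1:z_2],\,z_1,\,y_2).
\end{equation}
Two points with the same image lie on one Hopf fiber, and $z_1$ separates the points of every fiber other than $\{z_1=0\}$. So the only identifications are $(0,z_2)\sim(0,-\bar z_2)$. The derivative of $(z_1,y_2)$ along the fibers is $(\sqrt{-1}\,z_1,x_2)$. So $\varphi$ is an immersion except at the two points $(0,\pm\sqrt{-1})$, where its kernel is tangent to the fiber.

\begin{proof}[Proof of Theorem \ref{thm:values}(3)]
We use based lifts to the universal cover $\widetilde M$, so that
\[
\lambda(R,\sigma)=\sum_{\delta\in\pi}(\delta^{-1}\widetilde R\cdot\widetilde\sigma)\,\delta\in\Z_2[\pi].
\]

First we show that $\mu(\ell(\beta))\in\mathfrak I_M$. The circles with $\alpha_c=\alpha$ lift to the link $L_\alpha=\widetilde B\cap\alpha^{-1}\widetilde R$. Let $R'$ be a parallel copy of $R$ given by its framing. Then $L'_\alpha=\widetilde B\cap\alpha^{-1}\widetilde R'$ is the framed push-off of $L_\alpha$. The matrix
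\[
m_{\alpha\delta}=\lk(L'_\alpha,L_\delta)\in\Z_2
\]
is symmetric and has finitely many nonzero entries. In $m_{\alpha\alpha}$, the linking numbers of distinct components occur twice. Lemma \ref{lem:dual} therefore gives $\mu(\ell(\beta))=\sum_\alpha m_{\alpha\alpha}\,\alpha$.

The link $L'_\alpha$ bounds a surface in $\widetilde B$. It also bounds a chain in the sphere $\alpha^{-1}\widetilde R'$, which misses every lift of $R$. Together they form a class $\tau_\alpha\in H_2(\widetilde M)=\pi_2M$ with
\[
\lambda(R,\tau_\alpha)=\sum_\delta m_{\alpha\delta}\,\delta .
\]
So every row of $m$ lies in $\mathfrak I_M$. Over $\Z_2$, the diagonal of a finite symmetric matrix is a linear combination of its rows: if $mv=0$, then $0=v^Tmv=\sum_\alpha m_{\alpha\alpha}v_\alpha$, so the diagonal is orthogonal to $\ker m$. Hence $\mu(\ell(\beta))\in\mathfrak I_M$.

Conversely, $\ker\mu\subset\Lambda_{n-2}(M)$ by Proposition \ref{prop:sum}. Given $R$ and $\sigma$, it remains to find a barbell with $\mu(\ell(\beta))=\lambda(R,\sigma)$. Represent $\sigma$ by an embedded sphere $K$ such that $R$ meets $\nu K$ in finitely many fibers. Identify $K$ with $S^2$ so that $R$ misses the fibers over a disk $\Delta$ around $[0:1]$. Let $B\subset S^3$ be the complement of a thin open ball around the arc $\{z_1=0,\ x_2\leq0\}$, chosen inside $\eta^{-1}(\Delta)$.

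The $3$-ball $B$ has an embedding in $\nu K$ that covers $\eta$. If $\nu K$ is trivial, use $\varphi$. Otherwise $\nu K$ contains the Hopf plane bundle, whose circle bundle is $S^3$. The sphere $S=\partial B$ misses $R$, and $R\cap B$ has one Hopf fiber for each point of $R\cap K$. The framing of this fiber is pulled back from $TK$, so its framing number is $\pm1$. Join $S$ to $R$ by a bar homotopic to the inverse of the base path of $\sigma$ followed by the base path of $R$. Lemma \ref{lem:dual} then gives $\mu(\ell(\beta))=\lambda(R,\sigma)$.
\end{proof}

We now remove the assumption that the barbell is half-unknotted. This needs an argument in dimension $5$, where a null-homotopic $2$-sphere may be knotted.

\begin{proposition}\label{prop:knotted}
Suppose that $n\geq5$ and $\pi_2M=0$. Then every $(2,n-2)$- or $(n-2,2)$-barbell diffeomorphism of $M$ results from a pseudo-isotopy with $\Sigma=0$ and $\Theta=0$. If $n\geq6$, it is isotopic to the identity.
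\end{proposition}

\begin{proof}
By Lemma \ref{lem:symmetry} we may assume that $\beta=(R,S,\gamma)$ with $S$ a $2$-sphere. Choose a generic homotopy in $M$ from $S$ to an unknotted sphere. For $n\geq6$ it is an isotopy. For $n=5$ it is a sequence of isotopies and crossing changes. Up to isotopy, a crossing change is supported in an arbitrarily thin neighborhood of an arc with both ends on the sphere.

Pull the arc of the first crossing change back by the preceding ambient isotopy, so that its ends lie on $S$. By general position, a small isotopy preserving $S$ moves the arc off $R\cup\gamma$. The crossing change is now a based homotopy in $M\setminus R$, and its result has the required isotopy class in $M$. Repeat this for each crossing change. We obtain an unknotted sphere $S'$ that is based homotopic to $S$ in $M\setminus R$.

Let $\beta'=(R,S',\gamma)$, with $S'$ framed by a ball. By Lemma \ref{lem:circles}, $F_\beta$ is isotopic to $F_{\beta'}$. Since $\pi_2M=0$, the map $\mu$ is injective and $\mathfrak I_M=0$. Hence $\ell(\beta')=0$ by Theorem \ref{thm:values}(3), and $\Theta(g_{\beta'})=0$ by Theorem \ref{thm:formula}. The last statement follows from the injectivity of $\Theta$.
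\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}(1) and (2)]
We use Hatcher's duality argument \cite[Section 4]{Hat}. Let $M=S^1\times D^{n-1}$. Then $\Wh_2(\pi)=0$, and $\Wh_1(\pi;\Z_2\times\pi_2M)$ is the $\Z_2$-vector space $V$ with basis $t^k$, $k\neq0$. The group $K_3\Z[t^{\pm1}]=K_3\Z\oplus K_2\Z$ is finite, so the image of $\chi$ and its conjugate span a finite subspace $V_0$. Consider the homomorphism
\[
\kappa:\pi_0\cP(M)\to V/V_0,\qquad \kappa(f)=\Theta(f)+\overline{\Theta(f)} .
\]
Its image contains all $t^k+t^{-k}$ and is therefore infinite.

Suppose that $f$ results in the identity. Then $\bar f=\rho f\rho$, where $\rho$ is the reflection of $I$. Let $r$ be a reflection of $D^{n-1}$. Shrink the support of $f$ into the product of $S^1$ with a round ball at the center of $D^{n-1}\times I$. On that ball $r\rho$ is a rotation, so conjugation by a path of rotations gives an isotopy from $f$ to $r\bar fr$. Since $r$ acts trivially on $V$, Theorem \ref{thm:HW}(1) and (4) give $\Theta(f)=\Theta(\bar f)=\overline{\Theta(f)}$ in $V/V_0$. Thus $\kappa(f)=0$.

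It follows that $\kappa$ descends to $\pi_0\Diff_{PI}(M,\partial)$, and this group is infinite. Proposition \ref{prop:knotted} now gives (2). For $n=5$, it shows that every barbell diffeomorphism lies in $\ker\kappa$, which gives (1).
\end{proof}

\section{Immersed barbells realize surjectivity when \texorpdfstring{$n=5$}{n=5}}\label{sec:immersed}

In this section $n=5$ and $i=3$. We use the kind of immersed barbell proposed at the end of \cite{Tan}.

\begin{definition}
An immersion $R:S^3\looparrowright M$ is \emph{sliced} if there is an embedded cylinder $D^2\times I\subset S^3$ whose interior contains all the multiple points of $R$, such that $R$ is injective on each slice $D^2\times t$. A \emph{half-unknotted immersed $(3,2)$-barbell} is a triple $\beta=(R,S,\gamma)$ as before, except that $R$ is a sliced immersion into $M\setminus S$ and the bar ends outside the cylinder.
\end{definition}

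Embeddings of a ball in $S^3$ are unique up to isotopy and reflection. So $S^3$ has an open book decomposition with disk pages in which one page is a small disk through the end of the bar, and each page meets the cylinder in at most one slice. Then $R$ embeds every page. Push a finger of $A$ along $\gamma$ until its tip is the small page, turn the tip once through all the pages, and retract the finger. This is a loop $A_t$ of embedded $2$-spheres in $N$ with trace $[R]$. It can be framed because $\pi_2SO(3)=0$. We choose a framing and put $g_\beta=g(A_t)$ as in Definition \ref{def:g}. By Proposition \ref{prop:trace},
\begin{equation}\label{eq:immersed}
\Theta(g_\beta)=\pm\ell_B[R].
\end{equation}

\begin{lemma}\label{lem:hopf}
There is a sliced immersion $S^3\looparrowright S^2\times\R^3$ that is homotopic to the Hopf map.
\end{lemma}

\begin{proof}
We remove the singular points of the map $\varphi$ in \eqref{eq:phi} by a corrugation, as in convex integration \cite{Gro}. Regard $S^2\times\R^3$ as an open subset of $\R^5$. On $S^3$ use the stereographic coordinates
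\[
(\xi_1,\xi_2,t)=(y_1,y_2,x_2)/(1-x_1),
\]
and let $C=\{\xi_1^2+\xi_2^2\leq4,\ |t|\leq2\}$. The fiber $\{z_1=0\}$ is the circle $\{\xi_1=0,\ \xi_2^2+t^2=1\}$ in the interior of $C$. On this circle $\varphi$ identifies points with opposite values of $t$, and at the two singular points its kernel is spanned by $\partial_t$. Hence $\varphi$ embeds each slice $\{t=\text{const}\}$ of $C$.

Let $\nu$ be the rank $3$ bundle over $C$ of vectors orthogonal to the images of the slices. Let $v$ be the component of $\partial_t\varphi$ in $\nu$. Near $\partial C$ the section $v$ is nonzero, and $v^\perp\subset\nu$ is the normal bundle of the immersion $\varphi$. This normal bundle extends over the ball $S^3\setminus\operatorname{int}C$, so its Euler number on $\partial C$ is zero. In a trivialization of $\nu$, that Euler number is twice the degree of $v/|v|:\partial C\to S^2$. So the degree is zero, and $\nu$ has an orthonormal frame $(e_0,e_1,e_2)$ with $e_0=v/|v|$ on a collar of $\partial C$.

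Choose a smooth function $r\geq0$, compactly supported in the interior of $C$, with $r>|v|$ outside the collar. For $T>0$ put
\[
\varphi_T=\varphi+\frac{r}{T}\bigl(\sin(Tt)\,e_1-\cos(Tt)\,e_2\bigr).
\]
The maps $\varphi_T$ and $\varphi$ differ by $O(1/T)$, and so do their $\xi$-derivatives. The component of $\partial_t\varphi_T$ in $\nu$ is
\[
v+r\bigl(\cos(Tt)\,e_1+\sin(Tt)\,e_2\bigr)+O(1/T).
\]
The vector $v+r(\cos\theta\,e_1+\sin\theta\,e_2)$ never vanishes. On the collar its $e_0$ component is $|v|>0$, and elsewhere $r>|v|$. By compactness, for large $T$ the map $\varphi_T$ is an immersion into $S^2\times\R^3$, is homotopic to $\varphi$, and embeds each slice.

Finally, $\varphi(\operatorname{supp}r)$ and $\varphi(S^3\setminus\operatorname{int}C)$ are disjoint compact sets. So for large $T$ all the multiple points of $\varphi_T$ lie in the interior of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}(3)]
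Write $x\in\Lambda(M)$ as $x_0+\sum_k(1,0)\cdot[\alpha_k]$ with $x_0\in\ker\mu$. Proposition \ref{prop:sum} gives an embedded barbell $(R_0,S,\gamma)$ with invariant $x_0$. Choose disjoint neighborhoods $S^2\times\R^3$ of small meridians of $S$, one for each $k$, that miss $R_0\cup\gamma$ and meet $B$ in a single fiber. Place a copy $R_k$ of the immersion from Lemma \ref{lem:hopf} in the $k$th neighborhood.

The framed preimage of a point under the Hopf map generates $\Omega_1^{fr}$, and $R_k$ lies in the ball $\nu B$. So for a suitable base path we have $\ell_B[R_k]=(1,0)\cdot[\alpha_k]$. Let $R$ be the connected sum of $R_0$ with the $R_k$ along generic arcs that realize these paths and end outside the cylinders. The cylinders can be joined end to end, so $R$ is sliced. We have $\ell_B[R]=x$, and \eqref{eq:immersed} completes the proof.
\end{proof}

\section{Barbells and the first Hatcher--Wagoner invariant}\label{sec:sigma}

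We first show that the hypothesis $\Sigma=0$ cannot be dropped. The use of Whitehead torsion to study pseudo-isotopies of $L\times S^1$ goes back to Siebenmann \cite{Sie}. We use the $s$-cobordism theorem and the realization, sum and duality theorems for torsion \cite{Mil}.

\begin{proposition}\label{prop:torsion}
Let $n\geq5$, and let $L$ be a closed, connected, oriented $(n-1)$-manifold. Suppose that $x\neq(-1)^n\bar x$ for some $x\in\Wh(\pi_1L)$. Then some $F\in\Diff_{PI}(L\times S^1)$ is not isotopic to any product of diffeomorphisms that are each supported in a compact simply connected submanifold of codimension $0$.
\end{proposition}

\begin{proof}
Put $S^1=\R/2\Z$ and $M=L\times S^1$. Call a diffeomorphism $F$ of $M$ \emph{tame} if some diffeomorphism of $L\times\R$ equals the identity near $-\infty$ and equals a lift of $F$ near $+\infty$. Products of tame diffeomorphisms are tame. A diffeomorphism isotopic to the identity is tame, since we can lift the generating vector field and cut it off. A diffeomorphism supported in a compact simply connected submanifold is also tame. Indeed, the preimage of that submanifold is a disjoint union of copies indexed by $k\in\Z$, and we can apply the diffeomorphism only on the copies with $k\geq0$. So it suffices to find an $F\in\Diff_{PI}(M)$ that is not tame.

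Let $V_0$ and $V_1$ be $h$-cobordisms on $L\times[0,1]$ and $L\times[1,2]$, products over the boundary, with torsions $x$ and $-x$. Glue them along both sides to obtain an $h$-cobordism $V$ on $M$. For $e\in\{0,1\}$, cutting $V$ along $L\times e\times I$ gives an $h$-cobordism of torsion zero and dimension $n+1\geq6$. Hence there is a diffeomorphism $\Phi_e:M\times I\to V$ that is the identity on $M\times0$ and near $L\times e\times I$. Let $F$ result from the pseudo-isotopy $\Phi_0^{-1}\Phi_1$.

Let $H$ be the upper boundary of $V_0$. It is a cobordism from $L\times0$ to $L\times1$. By duality, $\tau(V_0,H)=(-1)^n\bar x$. The composition formula for $L\times0\subset H\subset V_0$ gives
\[
\tau(H,L\times0)=x-(-1)^n\bar x\neq0 .
\]
By construction, $L\times0$ and $F(L\times1)$ cobound $\Phi_0^{-1}(H)$. So for any lift $\widetilde F$ and all large $T$, the region between $L\times\{-T\}$ and $\widetilde F(L\times T)$ is a copy of $H$ with two collars attached. If $F$ were tame, this region would be a product on $L\times\{-T\}$, which contradicts $\tau(H,L\times0)\neq0$.
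\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}(1)]
Since $n-1\geq4$, we can choose $L$ with $\pi_1L=\Z_4\times\Z$. The Bass--Heller--Swan decomposition of $\Wh(\Z_4\times\Z)$ has two summands $NK_1(\Z[\Z_4])$, and the involution exchanges them. They are nonzero \cite{Wei}. A nonzero element $x$ of one summand satisfies $x\neq\pm\bar x$. Barbells are simply connected, so Proposition \ref{prop:torsion} applies.
\end{proof}

This obstruction disappears once the manifold contains enough essential spheres. We realize handle slides by diffeomorphisms, as Wall does in \cite{Wall}, and then double them.

\begin{proposition}\label{prop:stable}
Let $n\geq6$. Let $x\in\Wh_2(\pi)$ be the image of a Steinberg word of rank $m$ whose matrix is the identity. Then there is a pseudo-isotopy of $M_m$ with $\Sigma=x$ that results in a product of $(2,n-2)$-barbell diffeomorphisms.
\end{proposition}

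\begin{proof}
Let $Y\subset\operatorname{int}M$ be the boundary of a regular neighborhood of a $2$-skeleton of $M$. Then $\dim Y=n-1\geq5$ and $\pi_1Y=\pi$. Let
\[
Z=Y\times I\cup h_1\cup\dots\cup h_m
\]
be obtained by attaching $m$ trivial $2$-handles to $Y\times1$, and let $Y'$ be its upper boundary. Choose disjoint framed $2$-spheres $K_1,\dots,K_m\subset Y'$ along which cancelling $3$-handles can be attached. Then $\pi_2Z=\pi_2Y\oplus\bigoplus_k\Z[\pi]K_k$, and the second summand maps isomorphically onto $\pi_2(Z,Y\times0)$. The double of $Z$ along $Y'$ is
\[
DZ\cong(Y\times I)\,\#\,m(S^2\times S^{n-2})\subset M_m .
\]
All diffeomorphisms of $Z$ below are the identity near $Y\times0$ and are products near $Y'$. Such diffeomorphisms, and isotopies between them, can be doubled and extended to $M_m$.

\emph{Step 1: handle slides.} Fix $k\neq l$ and $\alpha\in\pm\pi$. Let $Z_k$ be $Z$ without $h_k$, let $Y_k$ be its upper boundary, and let $c_k\subset Y_k$ be the attaching circle of $h_k$. Swing $c_k$ around $K_l$ inside $Y_k$, with trace $\pm\alpha K_l$. This loop crosses the belt sphere of $h_l$ once and meets no other belt sphere. Extend it to an ambient isotopy $\phi_s$ of $Y_k$, insert this isotopy in a collar of $Y_k$ in $Z_k$, and extend by the identity over the rest of $Z$. The resulting diffeomorphism $\psi^\alpha_{kl}$ has three properties.
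\begin{enumerate}[label=(\alph*)]
\item For the right choice of sign, it sends $K_k$ to $K_k+\alpha K_l$ in $\pi_2Z$ and fixes the other $K_r$. Indeed, it is isotopic to the identity on $Z_k$, and it changes a disk bounded by $c_k$ in $Z_k$ by the trace of the loop.
\item Its double is a $(2,n-2)$-barbell diffeomorphism. Indeed, $DZ$ is obtained from $DZ_k$ by surgery on $c_k$, and the double of $\psi^\alpha_{kl}$ comes from the same loop of circles, now viewed in $DZ_k$. This loop has the same trace as the loop of the barbell formed by $K_l$, the doubled cocore of $h_k$ and the arc of the swing. So Lemma \ref{lem:circles} applies.
\item The Morse function and gradient-like field of $Z$ are joined to their images under $\psi^\alpha_{kl}$ by a path with no births or deaths and with a single handle slide, of $h_k$ over $h_l$. Indeed, order the handles so that $h_k$ comes last. The two structures then differ only in the vector field on the collar. Using only the part $\{\phi_s\}_{s\geq1-t}$ of the isotopy at time $t$ gives a path between them, along which the attaching circle of $h_k$ performs the swing backwards.
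\end{enumerate}

Write the given word in the Steinberg generators $x_{kl}(\alpha)$ with $\alpha\in\pm\pi$. For a product $\psi=\psi_1\cdots\psi_r$ of the diffeomorphisms above, concatenate the paths in (c), translating the $q$th path by $\psi_1\cdots\psi_{q-1}$. By (a), we can choose the factors so that the handle slides spell the given word. By (b), the double $D\psi$ is a product of barbell diffeomorphisms.

\emph{Step 2: $D\psi$ is pseudo-isotopic to the identity.} The matrix of the word is the identity, so by (a) $\psi$ fixes each $K_k\in\pi_2Z$. Extend the cores of the handles down to $Y\times0$. Their images under $\psi$ are then homotopic to them rel boundary. Since $2+2+1<n$, they are simultaneously isotopic rel boundary. The framings agree because $\pi_2SO(n-2)=0$.

So $\psi$ is isotopic to a diffeomorphism $\psi'$ that is the identity on a regular neighborhood of the union of $Y\times0$ and the cores. The complement of this neighborhood is a collar $Y'\times I$, on which $\psi'$ is a pseudo-isotopy $f\in\cP(Y')$. The spheres $K_k$ have codimension $n-3\geq3$ in $Y'$. By Theorem \ref{thm:Hudson} we may assume that $f$ is supported in $Y_0\times I$, where $Y_0=Y'\setminus\bigcup_k\nu K_k$.

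The double $D\psi'$ is the union of $f$ and its mirror image on $Y'\times[-1,1]$. This is the diffeomorphism that results from the suspension of $f$, since the suspension rotates $Y'\times I$ about $Y'\times1$ through a half disk. By Theorem \ref{thm:HW}(1), $D\psi$ therefore results from a pseudo-isotopy of $M_m$ with first invariant $\Sigma(f)$.

\emph{Step 3: $\Sigma(f)=\pm x$.} Let $Z^+$ be a collar of $Y'$ with the cancelling $3$-handles attached, so that $Z\cup Z^+\cong Y\times I$. The map $\psi'|_{Y'}$ fixes the attaching regions. So $\psi'$ extends along flow lines, and by the identity on the $3$-handles, to some $\widehat\psi\in\cP(Y)$. This pseudo-isotopy is supported in a collar of $Y_0\subset Y\times1$, where it equals $f$ up to reparametrization. The inclusions $Y'\supset Y_0\subset Y$ induce isomorphisms on $\pi_1$, so $\Sigma(\widehat\psi)=\Sigma(f)$ by naturality.

Let $p:Y\times I\to I$ be the projection. We join $p$ to $p\circ\widehat\psi^{-1}$ in four stages.
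\begin{enumerate}[label=(\roman*)]
\item Create the $m$ independent $(2,3)$-pairs of $Z\cup Z^+$.
\item Follow the path of Step 1 on $Z$, keeping the structure on $Z^+$ fixed.
\item Move the structure on $Z$ by the isotopy from $\psi$ to $\psi'$, again keeping $Z^+$ fixed. No handle slides occur. Since $\widehat\psi$ preserves the structure on $Z^+$, we arrive at the image under $\widehat\psi$ of the structure created in (i).
\item Run the image of (i) under $\widehat\psi$ backwards.
\end{enumerate}
The only handle slides in this path are those of (ii), and they spell the given word. Theorem \ref{thm:HW}(2) gives $\Sigma(\widehat\psi)=\pm x$. If the sign is negative, replace the pseudo-isotopy from Step 2 by its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}(2) and (3)]
Every $x\in\Wh_2(\pi)$ satisfies the hypothesis of Proposition \ref{prop:stable} for all large $m$. Let $f_0$ be the pseudo-isotopy that it provides. If $f\in\cP(M_m)$ has $\Sigma(f)=x$, then $f_0^{-1}f\in\ker\Sigma$. By Theorem \ref{thm:single}, $f_0^{-1}f$ results in a barbell diffeomorphism, up to isotopy. Hence $f$ results in a product of barbell diffeomorphisms, up to isotopy.

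For a ring that is finite over a commutative Noetherian ring of dimension $d$, the unstable group $K_2(m,-)$ surjects onto $K_2$ when $m\geq d+2$. This is the stability theorem of Dennis and Vaserstein; see \cite{vdK}. For finite $\pi$ it applies to $\Z[\pi]$ with $d=1$, so $m\geq3$ suffices. This proves (2).

For (3), apply Theorem \ref{thm:Hudson} to a point, so that a pseudo-isotopy resulting in $F$ becomes the identity over a ball. Extend it by the identity to $M_m$. Its invariant $\Sigma$ does not depend on $m$, so (2) applies for large $m$.
\end{proof}

\end{document}
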